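\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\tK}{\widetilde K}
\newcommand{\tB}{\widetilde B}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Birkhoff coordinates and Coxeter dressing orbits]{Global Birkhoff coordinates for the periodic defocusing Ablowitz--Ladik equation and a characterization of Coxeter dressing orbits}
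\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every period $p$, we construct an explicit real analytic symplectomorphism from the whole phase space of the periodic defocusing Ablowitz--Ladik equation onto $\C^p$ which turns all the commuting flows into rotations. We show that Kolmogorov's nondegeneracy condition holds almost everywhere. We then consider all dressing orbits of polynomial unitary loops of winding number zero. Apart from single points, such coordinates exist exactly on the Coxeter orbits, and every other orbit carries a trajectory that is not recurrent.
\end{abstract}

\maketitle

\section{Introduction}

The periodic defocusing Ablowitz--Ladik (AL) equation \cite{AL} governs a sequence $\alpha_j=\alpha_{j+p}$ in the unit disk $\D$:
\begin{equation}\label{AL}
-i\dot\alpha_j=\alpha_{j+1}-2\alpha_j+\alpha_{j-1}-|\alpha_j|^2(\alpha_{j-1}+\alpha_{j+1}).
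\end{equation}
Put $\rho_j=(1-|\alpha_j|^2)^{1/2}$, $P=\prod_{j=0}^{p-1}\rho_j$ and $N=-\log P$. Then \eqref{AL} is the Hamiltonian system $\dot f=\{H,f\}$ on $\D^p$, where
\begin{equation}\label{bracket}
\{f,g\}=2i\sum_{j=0}^{p-1}\rho_j^2\Big(\frac{\partial f}{\partial\alpha_j}\frac{\partial g}{\partial\bar\alpha_j}-\frac{\partial f}{\partial\bar\alpha_j}\frac{\partial g}{\partial\alpha_j}\Big),
\qquad H=2N-\Re\sum_{j=0}^{p-1}\alpha_{j-1}\bar\alpha_j .
\end{equation}

Vaninsky \cite{V} studied the spectral problem and the symplectic structure of this system. Nenciu and Simon \cite{N1}, \cite[Chapter 11]{S} related it to orthogonal polynomials on the unit circle and proved that the values of the discriminant Poisson commute. The work closest to ours is that of Li and Nenciu \cite{LN}. For even $p$, they identified the phase space with the set of Floquet CMV matrices and showed that this set is a dressing orbit through a Coxeter element in a loop group. They also constructed angle variables, assuming that the spectral curve is smooth and that no $\alpha_j$ vanishes. Their variables are multivalued, the brackets among the angles are not computed, and the brackets of the last angle with the integrals other than $P$ are left open \cite[Remark 5.6]{LN}. For the open lattice, whose motion is of scattering type, canonical coordinates were found in \cite{KN} and \cite{GN}.

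The strongest form of such a result is the existence of \emph{global Birkhoff coordinates}. By this we mean a real analytic diffeomorphism $\zeta$ of the entire phase space onto some $\C^\ell$ such that
\begin{equation}\label{can}
\{\zeta_m,\zeta_n\}=0,\qquad \{\zeta_m,\bar\zeta_n\}=2i\delta_{mn},
\end{equation}
and such that the isospectral sets are exactly the tori on which all $|\zeta_n|$ are constant. Coordinates of this kind are known for the periodic Toda lattice \cite{HK1} and, in infinite dimensions, for the KdV and defocusing NLS equations \cite{KP}, \cite{GK}. To our knowledge they have not been obtained for \eqref{AL}.

We prove three results. First, \eqref{AL} has global Birkhoff coordinates for every $p\ge1$, with no genericity assumption (Theorem \ref{main}). Second, the Hessian of $H$ with respect to the actions is nondegenerate almost everywhere, so that KAM theory applies at all amplitudes (Theorem \ref{kam}). The Toda analog of this is in \cite{HK2}. Third, we determine how far the first result extends in the loop group. Coxeter elements are a known source of integrable systems \cite{HKKR}, \cite{LN}, \cite{W}. We show that, among the nontrivial dressing orbits of polynomial unitary loops of winding number zero, global Birkhoff coordinates exist \emph{if and only if} the orbit is a Coxeter orbit. In fact, recurrence of the flows already forces the orbit to be Coxeter (Theorem \ref{class}).

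Here is the plan. Section 2 collects the spectral theory and defines the actions, following Flaschka and McLaughlin \cite{FM}. Section 3 constructs the coordinates. As in \cite{KP} and \cite{HK1}, we obtain a global diffeomorphism from a local one by properness. To pass through closed gaps we use variables of the Marchenko--Ostrovski type, as in \cite{KK}, together with averages over circles. Section 4 treats the frequency map by letting the amplitude tend to infinity. Section 5 extends the coordinates to every Coxeter orbit, and Section 6 proves the converse. The converse uses subspaces of the kind that describe rational and soliton solutions in Segal and Wilson \cite{SW}. It is guided by the principle that complex double points of a spectral curve produce homoclinic orbits \cite{EFM}.

\section{Preliminaries}

In this section we fix notation and derive the facts about the discriminant that we need. Most of them can be found in \cite[Chapter 11]{S}. We write $z=e^{i\theta}$, which allows $p$ to be odd. Let
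\[
A(z,a)=\begin{pmatrix}z&-\bar a\\-az&1\end{pmatrix},\qquad T(z)=A(z,\alpha_{p-1})\cdots A(z,\alpha_0),
\]
and let $M(\theta)=P^{-1}e^{-ip\theta/2}T(e^{i\theta})$. For real $\theta$ we have $M(\theta)\in SU(1,1)$. The \emph{discriminant} is $\Delta(\theta)=\tr M(\theta)$, and the \emph{isospectral sets} in $\D^p$ are the level sets of $\alpha\mapsto\Delta$.

The polynomial $\tr T(z)$ is monic of degree $p$ with constant term $1$. For $p\ge2$, its coefficient of $z^{p-1}$ is $\sum_j\alpha_{j-1}\bar\alpha_j$. In particular $\Delta$ determines $P$ and $H$. Let $V$ be the space of real valued functions $e^{-ip\theta/2}\sum_{j=0}^pq_je^{ij\theta}$ with $q_0=q_p$. It has real dimension $p$ and contains $\Delta$.

Define $\Phi,\Phi^*$ by $(\Phi(z),\Phi^*(z))^T=T(z)(1,1)^T$. Then $\Phi$ is the monic orthogonal polynomial of degree $p$ and $\Phi^*(z)=z^p\overline{\Phi(1/\bar z)}$. The zeros of $\Phi$ lie in $\D$ \cite[Section 1.7]{S}, so $\Phi/\Phi^*$ is a Blaschke product of degree $p$. On the circle it equals $e^{2i\eta(\theta)}$, where
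\[
\eta(\theta)=p\theta/2-\arg\Phi^*(e^{i\theta})
\]
and the argument is the branch on $\overline\D$ that vanishes at $0$. Thus $\eta'>0$ and $\eta(\theta+2\pi)=\eta(\theta)+p\pi$. We define the \emph{Dirichlet data} by
\[
\eta(\mu_k)=k\pi,\qquad \kappa_k=N+\log|\Phi(e^{i\mu_k})|,\qquad k\in\Z .
\]
They are real analytic on $\D^p$, and $\mu_{k+p}=\mu_k+2\pi$. The vector $(1,1)^T$ is an eigenvector of $M(\mu_k)$ with eigenvalue $(-1)^ke^{\kappa_k}$, so
\begin{equation}\label{cosh}
(-1)^k\Delta(\mu_k)=2\cosh\kappa_k .
\end{equation}

\begin{proposition}\label{spec}
\textup{(a)} $\Delta$ has exactly one zero $t_k$ in $(\mu_k,\mu_{k+1})$, and
\begin{equation}\label{zeros}
\tr T(z)=\prod_{k=1}^p(z-e^{it_k}),\qquad \sum_{k=1}^pt_k=(p+2)\pi .
\end{equation}
\textup{(b)} On $(t_{k-1},t_k)$, the function $|\Delta|=(-1)^k\Delta$ has exactly one critical point $c_k$, a nondegenerate maximum. The subset where $|\Delta|\ge2$ is an interval $G_k=[\lambda_k^-,\lambda_k^+]$, possibly a point, which contains $\mu_k$. The functions $t_k$ and $c_k$ are real analytic on $\D^p$.

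\noindent\textup{(c)} If $\theta\in\C$ and $\Delta(\theta)\in[-2,2]$, then $\theta$ is real.
\end{proposition}

\begin{proof}
By \eqref{cosh}, $\Delta$ vanishes in each $(\mu_k,\mu_{k+1})$. This accounts for all $p$ roots of $\tr T$. Their product is constant, so $\sum t_k$ is constant, and at $\alpha=0$ we have $t_k=(2k+1)\pi/p$. This proves (a).

The function $e^{ip\theta/2}\Delta'$ is a polynomial of degree $p$ in $e^{i\theta}$. Rolle's theorem accounts for all its roots, which are therefore simple. Together with \eqref{cosh} and the implicit function theorem, this gives (b).

For $0<s<2$, the equation $|\Delta|=s$ has two solutions in each $(t_{k-1},t_k)$. Hence all $2p$ roots of $(\tr T)^2-s^2P^2z^p$ lie on the circle. By continuity the same holds for $s=0,2$, which proves (c).
\end{proof}

We call $G_k$ the $k$th gap, and say that it is open if it is not a point. Put $\gamma=\arccosh(|\Delta|/2)$ on the gaps and $\gamma=0$ elsewhere on $\R$. The \emph{actions} are
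\begin{equation}\label{actions}
J_k=\frac1{2\pi}\int_{G_k}\gamma(\theta)\,d\theta,\qquad 1\le k\le p .
\end{equation}

\begin{proposition}\label{trace}
$J_1+\dots+J_p=N$.
\end{proposition}

\begin{proof}
For $0<|z|<1$ the two eigenvalues of $T(z)$ have different moduli, by Proposition \ref{spec}(c). At $z=0$ they are $1$ and $0$. So the logarithm of the spectral radius of $T(z)$ is harmonic in $\D$, continuous on $\overline\D$, and zero at the origin. On the circle it equals $\gamma-N$. Now apply the mean value property.
\end{proof}

\section{Global Birkhoff coordinates}

We first obtain Darboux coordinates from the Dirichlet data. We then define the functions $\zeta_n$ by formulas that are analytic on all of $\D^p$, and verify \eqref{can} with a generating function.

We use the following brackets, due to Cantero and Simon \cite{CS}. See also \cite[Theorem 1 and Remark 2.1]{N2}, where the bracket is $-\frac12$ times \eqref{bracket}. For fixed $z,z'$,
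\begin{equation}\label{CS}
\{\Phi(z),\Phi(z')\}=\{\Phi^*(z),\Phi^*(z')\}=0,\qquad \{\Phi(z),\Phi^*(z')\}=-2iz'Q(z,z'),
\end{equation}
where $Q(z,z')=(\Phi(z)\Phi^*(z')-\Phi(z')\Phi^*(z))/(z-z')$. The next proposition is a separation of variables in the spirit of \cite{FM}, \cite{V} and \cite{GN}.

\begin{proposition}\label{darboux}
Let $y_k=\frac12(\kappa_k-N)$. For $1\le j,k\le p$,
\[
\{\mu_j,\mu_k\}=\{y_j,y_k\}=0,\qquad\{\mu_j,y_k\}=\delta_{jk}.
\]
\end{proposition}

\begin{proof}
The points $z_k=e^{i\mu_k}$ are the $p$ simple roots of $D=\Phi-\Phi^*$. If $\delta$ denotes the differential in $\alpha$ at fixed $z$, then
\[
dz_k=-\frac{\delta\Phi(z_k)-\delta\Phi^*(z_k)}{D'(z_k)},\qquad d\big(\Phi(z_k)\big)=\delta\Phi(z_k)+\Phi'(z_k)\,dz_k .
\]
For $j\ne k$ we have $Q(z_j,z_k)=0$. By \eqref{CS}, the functions $z_j,\Phi(z_j)$ therefore commute with $z_k,\Phi(z_k)$. Since $Q(z_k,z_k)=\Phi(z_k)D'(z_k)$, we also get $\{z_k,\Phi(z_k)\}=2iz_k\Phi(z_k)$, that is, $\{\mu_k,\log\Phi(z_k)\}=2$. It remains to note that $\log\Phi(z_k)=2y_k+i(p\mu_k/2+k\pi)$.
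\end{proof}

Thus $(\mu,y)$ are local coordinates near every point, and the symplectic form is $\sum d\mu_k\wedge dy_k$. At $\alpha=0$ we have $dN=0$, hence $d\kappa_k=2\,dy_k\neq0$. By analyticity, the set
\[
\mathcal U=\{\alpha\in\D^p:\ \kappa_1\cdots\kappa_p\neq0\}
\]
is open and dense. On $\mathcal U$ each $\mu_k$ is an interior point of $G_k$.

We next turn the oval $2\cosh\kappa=|\Delta(\theta)|$ over $G_k$ into a round circle. The function $\arccosh^2$ extends real analytically to $(0,\infty)$, with positive derivative, as the inverse of $q\mapsto\cosh\sqrt q$. On $(t_{k-1},t_k)$ put
\[
q(\theta)=\arccosh^2(|\Delta(\theta)|/2),\qquad E_k=q(c_k)\ge0,\qquad x_k(\theta)=\sgn(\theta-c_k)\sqrt{E_k-q(\theta)} .
\]
By Proposition \ref{spec}(b), $E_k-q(\theta)$ is $(\theta-c_k)^2$ times a positive analytic function of $(\theta,\alpha)$, and $q'\ne0$ away from $c_k$. So $x_k$ is jointly real analytic and $x_k'>0$. Its inverse $\vartheta_k(x)$ is jointly real analytic in $(x,\alpha)$. It is defined on a neighborhood of $[-\sqrt{E_k},\sqrt{E_k}]$ and maps this interval onto $G_k$. The function
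\[
v_k=x_k(\mu_k)-i\kappa_k
\]
is real analytic on $\D^p$, and $|v_k|^2=E_k$ by \eqref{cosh}.

\begin{lemma}\label{sk}
$2J_k=r_k|v_k|^2$, where $r_k$ is the positive real analytic function
\[
r_k=\frac1{2\pi}\int_{\D}\vartheta_k'\big(\Re(\xi v_k)\big)\,d^2\xi .
\]
\end{lemma}

\begin{proof}
The substitution $\theta=\vartheta_k(x)$ gives $2\pi J_k=\int\sqrt{E_k-x^2}\,\vartheta_k'(x)\,dx$, taken over $x^2\le E_k$. This is half the area integral of $\vartheta_k'(\Re v)$ over the disk $|v|\le|v_k|$. Now put $v=\xi v_k$.
\end{proof}

For $\psi\in V$ and $v$ near the disk $|v|\le|v_k|$, define
\[
f_k^\psi(v)=(-1)^k\,\psi\big(\vartheta_k(\Re v)\big)\,\vartheta_k'(\Re v)\,\frac{\Im v}{4\sinh\Im v},\qquad
\ell_k(\psi)=\frac1{2\pi}\int_0^{2\pi}f_k^\psi(e^{is}v_k)\,ds .
\]
The functional $\ell_k\in V^*$ depends real analytically on $\alpha\in\D^p$.

Suppose that $G_k$ is open. Parametrize its oval by $x-i\kappa=|v_k|e^{is}$ and $\theta=\vartheta_k(x)$. Then $dx=\kappa\,ds$, and so
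\begin{equation}\label{form}
f_k^\psi(|v_k|e^{is})\,ds=\frac{(-1)^k\psi(\theta)}{4\sinh\kappa}\,d\theta .
\end{equation}
If $\psi$ is a variation of $\Delta$, the coefficient of $d\theta$ on the right is half the corresponding variation of $\kappa$ at fixed $\theta$. The function $\gamma$ vanishes like a square root at $\lambda_k^\pm$, so \eqref{actions} may be differentiated under the integral sign without boundary terms. This gives
\begin{equation}\label{dJ}
dJ_k=\frac1{2\pi}\int_{G_k}\frac{(-1)^k\,d\Delta(\theta)}{\sqrt{\Delta^2-4}}\,d\theta=\ell_k(d\Delta),
\end{equation}
where $d\Delta$ is the $V$-valued differential with respect to $\alpha$. By continuity, $dJ_k=\ell_k(d\Delta)$ on all of $\D^p$.

\begin{lemma}\label{basis}
For every $\alpha\in\D^p$, the functionals $\ell_1,\dots,\ell_p$ form a basis of $V^*$.
\end{lemma}

\begin{proof}
Suppose that $0\ne\psi\in V$ is annihilated by all of them. The functional $(-1)^k\ell_k$ is integration against a nonzero positive measure on $G_k$, so $\psi$ has a zero $\nu_k\in G_k$. Hence $e^{ip\theta/2}\psi=q_p\prod_k(e^{i\theta}-e^{i\nu_k})$ with $q_p\neq0$. The condition $q_0=q_p$ gives $\prod(-e^{i\nu_k})=1=\prod(-e^{it_k})$. This is impossible, because $t_{k-1}<\nu_k<t_k$ implies $0<\sum_{k=1}^p(t_k-\nu_k)<2\pi$.
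\end{proof}

Let $\psi_1,\dots,\psi_p\in V$ be the dual basis. It is real analytic in $\alpha$, and
\begin{equation}\label{dDelta}
d\Delta=\sum_{n=1}^p\psi_n\,dJ_n .
\end{equation}
We can now define the coordinates:
\begin{equation}\label{zeta}
g_{kn}=\frac1{2\pi}\int_0^{2\pi}(s-\pi)f_k^{\psi_n}(e^{is}v_k)\,ds,\qquad
\zeta_n=\sqrt{r_n}\;v_n\exp\Big(i\sum_{k=1}^p\big(g_{kn}-\tfrac12\mu_k\big)\Big).
\end{equation}

\begin{theorem}\label{main}
Let $p\ge1$.

\noindent\textup{(a)} The map $\zeta=(\zeta_1,\dots,\zeta_p)$ is a real analytic diffeomorphism of $\D^p$ onto $\C^p$. It satisfies \eqref{can} and $|\zeta_n|^2=2J_n$.

\noindent\textup{(b)} Two points have the same discriminant if and only if they have the same actions. The action $J_n$ vanishes exactly when $G_n$ is a point.

\noindent\textup{(c)} Any real analytic Hamiltonian $F$ that is constant on isospectral sets, in particular $H$, is a real analytic function of $J\in[0,\infty)^p$. For all initial data its flow is
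\[
\zeta_n(t)=\exp\big(-it\,\partial F/\partial J_n\big)\,\zeta_n(0).
\]
\end{theorem}

\begin{proof}
Every ingredient of \eqref{zeta} is real analytic on $\D^p$, and $|\zeta_n|^2=2J_n$ by Lemma \ref{sk}.

On $\mathcal U$ write $v_k=|v_k|e^{i\chi_k}$ with $0<|\chi_k|<\pi$. The function $s\mapsto f_k^{\psi_n}(|v_k|e^{is})$ is even and has mean $\delta_{kn}$. Expand it in a cosine series and use
\[
\frac1{2\pi}\int_0^{2\pi}(s-\pi)\cos m(s+\chi)\,ds=\frac{\sin m\chi}{m}\qquad(m\ge1).
\]
The result is
\begin{equation}\label{prim}
\int_0^{\chi_k}f_k^{\psi_n}(|v_k|e^{is})\,ds=\delta_{kn}\chi_k+g_{kn}.
\end{equation}
Consider on $\mathcal U$ the function
\[
\mathcal S=\frac12\sum_{k=1}^p\Big(\sgn(\kappa_k)\int_{\lambda_k^+}^{\mu_k}\gamma(\theta)\,d\theta-N\mu_k\Big).
\]
The signed integral is $\int\kappa\,d\theta$ along the arc of the $k$th oval from $s=0$ to $s=\chi_k$. We differentiate it using \eqref{form}, \eqref{dDelta} and \eqref{prim}, and we use $dN=\sum dJ_n$ from Proposition \ref{trace}. This yields
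\[
d\mathcal S=\sum_ky_k\,d\mu_k+\sum_n\varphi_n\,dJ_n,\qquad \varphi_n=\chi_n+\sum_k\big(g_{kn}-\tfrac12\mu_k\big).
\]
Therefore $\sum d\mu_k\wedge dy_k=\sum d\varphi_n\wedge dJ_n$, and $(\varphi,J)$ are local Darboux coordinates on $\mathcal U$. Since $\zeta_n=\sqrt{2J_n}\,e^{i\varphi_n}$, the relations \eqref{can} hold on $\mathcal U$, and by continuity on $\D^p$. In particular $\zeta$ is a local diffeomorphism everywhere.

By Proposition \ref{trace},
\[
\sum_{n=1}^p|\zeta_n|^2=-\sum_{j=0}^{p-1}\log(1-|\alpha_j|^2),
\]
so $\zeta$ is proper. It is thus a covering of $\C^p$ by a connected space, hence a diffeomorphism. This proves (a).

By \eqref{actions}, $\Delta$ determines $J$, and $J_n=0$ exactly when $G_n$ is a point. By (a), the level sets of $J$ are connected tori, and $\Delta$ is constant on them by \eqref{dDelta}. This proves (b).

Finally, $F\circ\zeta^{-1}$ is invariant under rotation of each coordinate. Its restriction to $\R^p$ is analytic and even in each variable, so it is analytic in the squares of the variables. Part (c) now follows from $\{J_m,\zeta_n\}=-i\delta_{mn}\zeta_n$.
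\end{proof}

\begin{remark}
The term $-\frac12\sum\mu_k$ in the angles has no counterpart for the Toda lattice. It appears because $P$, which normalizes the discriminant, is not a Casimir function here.
\end{remark}

\section{Nondegeneracy of the frequency map}

By Theorem \ref{main}, the zeros $t=(t_1,\dots,t_p)$ of $\Delta$ are real analytic functions of $J$. For $p\geq2$, \eqref{zeros} gives
\begin{equation}\label{Ht}
H=2|J|+\sum_{k=1}^p\cos t_k,\qquad |J|:=J_1+\dots+J_p .
\end{equation}
We study this formula for large actions. For $|J|>0$, define $t^\infty(J)\in\R^p$ by
\[
t^\infty_k-t^\infty_{k-1}=2\pi J_k/|J|\quad(1\le k\le p),\qquad \sum_{k=1}^pt^\infty_k=(p+2)\pi ,
\]
where $t_0^\infty=t_p^\infty-2\pi$.

\begin{lemma}\label{large}
Let $p\ge2$. As $R\to\infty$, the map $J\mapsto t(RJ)$ converges to $t^\infty$ in $C^1$ on compact subsets of $(0,\infty)^p$.
\end{lemma}

\begin{proof}
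At a point with actions $RJ$ we have $N=R|J|$ and
\begin{equation}\label{prod}
|\Delta(\theta)|=e^N\prod_{j=1}^p\big|2\sin\tfrac12(\theta-t_j)\big|.
\end{equation}
Thus $\gamma\le N+p\log2$, and \eqref{actions} gives $t_k-t_{k-1}\ge2\pi J_k/|J|-O(1/R)$. Both $t_k-t_{k-1}$ and $2\pi J_k/|J|$ sum to $2\pi$. With \eqref{zeros}, it follows that $t(RJ)=t^\infty(J)+O(1/R)$.

In particular the $t_j$ stay separated. By \eqref{prod}, $|\Delta'|$ is comparable to $e^N$ within a small fixed distance of the $t_j$, and $|\Delta|$ is comparable to $e^N$ elsewhere. Hence $\lambda_k^--t_{k-1}$ and $t_k-\lambda_k^+$ are comparable to $e^{-N}$. Moreover,
\begin{equation}\label{err}
\int_{G_k}\Big(\frac{|\Delta|}{\sqrt{\Delta^2-4}}-1\Big)d\theta=O(e^{-N}).
\end{equation}
To see this, substitute $u=|\Delta|$ near the endpoints and use $\int_2^\infty(u/\sqrt{u^2-4}-1)\,du<\infty$.

From \eqref{dJ} and \eqref{prod},
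\[
2\pi R\,dJ_k=\int_{G_k}\frac{|\Delta|}{\sqrt{\Delta^2-4}}\Big(dN-\frac12\sum_{j=1}^p\cot\frac{\theta-t_j}2\,dt_j\Big)d\theta .
\]
The cotangents are $O(e^N)$ on $G_k$. By \eqref{err}, replacing the first factor by $1$ changes the coefficient of $dN$ by $O(e^{-N})$ and that of each $dt_j$ by $O(1)$. We integrate the cotangents and divide by $R$ to get
\[
2\pi\,dJ_k=\big(2\pi J_k/|J|+o(1)\big)\,d|J|+|J|\,(dt_k-dt_{k-1})+\sum_jO(1/R)\,dt_j .
\]
Together with $\sum dt_k=0$, this is a linear system for $dt$. It converges to the system that determines $dt^\infty$ uniquely, so $dt\to dt^\infty$.
\end{proof}

\begin{theorem}\label{kam}
For every $p\ge1$, $\det(\partial^2H/\partial J_m\partial J_n)\neq0$ on an open subset of $(0,\infty)^p$ of full measure.
\end{theorem}

\begin{proof}
By analyticity, it suffices to find one point where the determinant is nonzero. For $p=1$ we have $H=2J_1+e^{-2J_1}-1$, so let $p\ge2$.

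The function $F=\sum\cos t_k^\infty$ is analytic and homogeneous of degree $0$ on the half-space $|J|>0$. Let $F_0$ be its restriction to the hyperplane $|J|=1$. Euler's identity gives $F''(J,J)=0$ and $F''(J,\cdot)=-dF$. Hence $F''$ is nondegenerate at any point of the hyperplane where $dF_0\ne0$ and $F_0''$ is nondegenerate on $\ker dF_0$.

The map $t^\infty$ identifies this hyperplane affinely with $\{\sum t_k=(p+2)\pi\}$. Choose a point of the latter congruent to $(\frac\pi2,-\frac\pi2,\pi,\dots,\pi)$ modulo $2\pi$. On tangent vectors $\xi$, which satisfy $\sum\xi_k=0$, we have
\[
dF_0(\xi)=\xi_2-\xi_1,\qquad F_0''(\xi,\xi)=\sum_{k\ge3}\xi_k^2 .
\]
So $dF_0\neq0$, and $F_0''$ is positive definite on its kernel. Thus $\det F''\not\equiv0$. By analyticity, $\nabla F$ is a diffeomorphism near some point of $(0,\infty)^p$.

By \eqref{Ht} and Lemma \ref{large}, the gradient of $J\mapsto H(RJ)-2R|J|$ converges uniformly to $\nabla F$ near that point. For large $R$ its image contains an open set, by stability of the degree. By Sard's theorem, its Jacobian is not identically zero.
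\end{proof}

\begin{remark}
The KAM theorem \cite{P} now has the following consequence. Let $H_1$ be real analytic on $\D^p$ and let $c>0$. The points of $\{N\le c\}$ that do not lie on an invariant $p$-torus of $H+\varepsilon H_1$ form a set whose measure tends to $0$ with $\varepsilon$.
\end{remark}

\section{Coxeter dressing orbits and their flows}

In this section we recall the loop group setting and extend Theorem \ref{main} to all Coxeter orbits. The facts that we take from \cite[Section 3]{LN} do not use the parity of $p$.

Let $(e_j)$ be the standard basis of $\ell^2(\Z)$ and let $Se_j=e_{j+p}$. We identify a loop $g(h)$ in $GL(p,\C)$ with an operator commuting with $S$, in such a way that $g(h)$ is its action on the sequences satisfying $S\psi=h\psi$. Loops are taken in the weighted Wiener class of \cite{GW} and \cite{LN}, which contains all real analytic loops. Let $\tK$ be the group of unitary loops. Let $\tB$ consist of the loops which, together with their inverses, are lower triangular operators with positive diagonal.

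Every loop $g$ lies in $\bk(g)\tB$ for a unique $\bk(g)\in\tK$ \cite{GW}. With the Sklyanin bracket of \cite{LN}, $\tK$ is a Poisson Lie group. Its symplectic leaves are the dressing orbits \cite[Proposition 3.5]{LN}
\[
\cO_x=\{\bk(bx):b\in\tB\}=\tK\cap\tB x\tB .
\]
The isospectral sets in an orbit are the level sets of the map that sends $U$ to the function $\det(z-U(h))$ of $(z,h)$.

To a Laurent polynomial $X(z,h)=\sum c_{nm}z^nh^m$ we attach the central function
\[
\phi_X(U)=\Im\sum_{n\ne0,\ m}\frac{c_{nm}}n\oint h^m\tr U(h)^n\,\frac{dh}{2\pi ih}.
\]
By \cite[Proposition 3.9]{LN}, its Hamiltonian flow is
\begin{equation}\label{flow}
U(t)=k(t)^{-1}Uk(t),\qquad k(t)=\bk\big(e^{tX(U,S)}\big).
\end{equation}
The terms of $X$ with $n=0$ are scalar loops and do not affect $U(t)$.

By the Bruhat decomposition \cite[Chapter 8]{PS}, every unitary Laurent polynomial loop lies in $\cO_x$ for a \emph{monomial} operator
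\begin{equation}\label{mono}
xe_j=\sigma_je_{w(j)},\qquad |\sigma_j|=1,\quad\sigma_{j+p}=\sigma_j,
\end{equation}
where $w$ is a bijection of $\Z$ with $w(j+p)=w(j)+p$. Conversely, if $U\in\cO_x$, then $U$ and $U^*=U^{-1}$ have boundedly many nonzero diagonals above the main one. So $\cO_x$ consists of banded operators of bounded width.

The winding number of $\det x$ is $p^{-1}\sum_{j=0}^{p-1}(w(j)-j)$. For $p\ge2$, the $w$ for which it vanishes form the affine Weyl group $W$. Its simple reflections are $s_0,\dots,s_{p-1}$, where $s_j$ exchanges $j+lp$ and $j+1+lp$ for all $l$. A \emph{Coxeter element} is a product of these $p$ reflections in any order. In that case we call $\cO_x$ a \emph{Coxeter orbit}, whatever the phases $\sigma_j$.

Let $\Theta_j(\alpha_j)$ act by $\left(\begin{smallmatrix}\bar\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{smallmatrix}\right)$ on each pair of sites $(j+lp,j+1+lp)$, and by the identity elsewhere. These operators form the orbit of $s_j$, and $\{\alpha_j,\bar\alpha_j\}=2i\rho_j^2$ on it \cite[Theorems 3.6, 3.8 and Remark 3.7]{LN}.

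Let $x=\Lambda s_{j_1}\cdots s_{j_p}$ define a Coxeter orbit, where $\Lambda=\operatorname{diag}(\Lambda_j)$ is periodic and unitary. Put
\begin{equation}\label{param}
U(\alpha)=\Lambda\,\Theta_{j_1}(\alpha_{j_1})\cdots\Theta_{j_p}(\alpha_{j_p}).
\end{equation}
This is a Poisson diffeomorphism of $\D^p$ onto $\cO_x$, by the argument of \cite{LW} and \cite{Soi}. Indeed, the $\Theta_j(\alpha_j)$ represent the points of $\tB s_j\tB/\tB$. Since the word is reduced, the products \eqref{param} represent each point of $\tB x\tB/\tB\cong\cO_x$ exactly once. The map is Poisson because multiplication is Poisson and $\{\Lambda\}$ is a leaf. A Poisson map to a symplectic manifold is a submersion, and a bijective submersion is a diffeomorphism. The Floquet CMV matrices are the case $p$ even, $x=(s_0s_2\cdots)(s_1s_3\cdots)$.

\begin{theorem}\label{cox}
Every Coxeter orbit has global Birkhoff coordinates.
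\end{theorem}

\begin{proof}
We compute the characteristic polynomial of \eqref{param}. Let $U\psi=z\psi$ for a sequence $\psi$, where $z\ne0$, and put $z_j=z/\Lambda_j$. Apply the factors of \eqref{param} to $\psi$ one at a time. The value at site $j$ starts as $\psi_j$, is changed by $\Theta_{j-1}$ and $\Theta_j$ in some order, and must then equal $z_j\psi_j$.

Let $a_j,b_j$ be the values at site $j$ just before and just after $\Theta_{j-1}$ acts. Let $a_j',b_j'$ be the values there just before and just after $\Theta_j$ acts. The action of $\Theta_j$ on the sites $j,j+1$ is equivalent to
\[
\binom{a_{j+1}}{b_{j+1}}=\frac1{\rho_j}\begin{pmatrix}1&-\bar\alpha_j\\-\alpha_j&1\end{pmatrix}\binom{b'_j}{a'_j}.
\]
Put $\epsilon_j=0$ if $\Theta_{j-1}$ acts before $\Theta_j$, and $\epsilon_j=1$ otherwise. In both cases $(b_j',a_j')=z_j^{-\epsilon_j}(z_ja_j,b_j)$. So the eigenvalue equation is equivalent to the recursion with transfer matrices $\rho_j^{-1}z_j^{-\epsilon_j}A(z_j,\alpha_j)$. Note that $l=\sum_{j=0}^{p-1}\epsilon_j$ satisfies $0<l<p$.

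Choose $\omega$ with $\omega^p=\prod_{j=0}^{p-1}\Lambda_j$. Define a periodic unimodular sequence by $g_0=1$ and $g_{j+1}=g_j\omega/\Lambda_j$. With $u=z/\omega$ and $\alpha_j'=g_{j+1}\alpha_j$,
\[
A(z_j,\alpha_j)=\operatorname{diag}(g_{j+1},1)\,A(u,\alpha_j')\operatorname{diag}(g_j,1)^{-1}.
\]
The monodromy matrix is therefore $cu^{-l}P^{-1}T(u;\alpha')$, for a unimodular constant $c$. The number $z$ is an eigenvalue of $U(h)$ exactly when $h^{-1}$ is an eigenvalue of this matrix. Since $\det T(u)=P^2u^p$, the two sides of
\begin{equation}\label{char}
\det(z-U(h))=\omega^p\Big[\tr T(u;\alpha')-P\big(ch\,u^{p-l}+(ch)^{-1}u^l\big)\Big]
\end{equation}
have the same set of roots. Both are monic of degree $p$ in $z$. At $\alpha=0$ the expression in square brackets is $(u^l-ch)(u^{p-l}-(ch)^{-1})$, so its roots are simple for generic $(\alpha,h)$. This proves \eqref{char}.

By \eqref{char}, the characteristic polynomial of $U(\alpha)$ and the discriminant of $\alpha'$ determine each other. The rotation $\alpha\mapsto\alpha'$ preserves \eqref{bracket}. So $\zeta(\alpha')$ gives the required coordinates, by Theorem \ref{main}.
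\end{proof}

\section{Recurrence and the characterization of Coxeter orbits}

Call an orbit \emph{recurrent} if, for each of its points $U$ and each Laurent polynomial $X$, there are times $t_n\to+\infty$ with $U(t_n)\to U$ entrywise under \eqref{flow}. In this section we show that recurrence forces $w\in W\setminus\{1\}$ to be a Coxeter element. Until the final theorem, the period and the winding number are arbitrary.

Let $F_j$ be the closed span of $\{e_l:l\ge j\}$, and write $\ord f=j$ if $f\in F_j\setminus F_{j+1}$. Since $\tB$ preserves each $F_j$, the factor $k(t)$ in \eqref{flow} satisfies
\begin{equation}\label{flag}
k(t)F_j=e^{tX(U,S)}F_j .
\end{equation}

\begin{lemma}\label{recog}
Let $U\in\cO_x$, with $x$ as in \eqref{mono}. Then $w(j)=\max\{\ord Uf:\ord f=j\}$. If $f$ attains the maximum, then $(Uf)_{w(j)}/f_j$ is a positive multiple of $\sigma_j$.
\end{lemma}

\begin{proof}
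This is clear for $U=x$. An element of $\tB$ preserves $\ord$ and multiplies the first nonzero coordinate by a positive number.
\end{proof}

A \emph{cycle} of $w$ is an orbit $C\subset\Z$ of the group generated by $w$ and $j\mapsto j+p$. Its \emph{type} is $(n,d)$, where $n$ is the number of residues modulo $p$ in $C$ and $w^n(j)=j+dp$ on $C$. The numbers $d$ add up to the winding number. On $\ell^2(C)$ the operator $x^nS^{-d}$ is a unimodular scalar $\tau$, the product of the $\sigma_j$ over the residues in $C$. We call $\tau$ the \emph{twist} of $C$. Two monomial operators with the same $w$ and the same twists are conjugate by a periodic diagonal unitary operator, and such a conjugation normalizes $\tK$ and $\tB$.

Let $C$ be a union of cycles. Enumerating $C$ increasingly, we may regard $x|_C$ as a monomial operator with a period at most $p$. If $U\in\cO_{x|_C}$, then $U\oplus x|_{\Z\setminus C}\in\cO_x$. By uniqueness, $\bk$ respects such direct sums. Hence
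\begin{equation}\label{restrict}
\text{if $\cO_x$ is recurrent, then so is $\cO_{x|_C}$.}
\end{equation}

\begin{lemma}\label{one}
Let $\cO_x$ be recurrent and let $C$ be a cycle of type $(n,d)$. Then $\gcd(n,d)=1$, and $w$ moves each element of $C$ by exactly $d$ places in $C$.
\end{lemma}

\begin{proof}
By \eqref{restrict} we may assume that $C=\Z$ and $p=n$. We consider flows starting at $x$.

Suppose that $m=\gcd(n,d)>1$. Up to phases, $Y=x^{n/m}S^{-d/m}$ permutes the basis vectors cyclically in finite blocks of size $m$. Let $j$ be the largest index of one block. For at least one of the Hermitian operators $X=Y+Y^{-1}$ and $X=i(Y-Y^{-1})$, the vector $e_j$ is not an eigenvector. The factorization of $e^{tX}$ is carried out block by block, so $k(t)e_j=e^{tX}e_j/\|e^{tX}e_j\|$. Therefore
\[
\big(k(t)^{-1}Xk(t)\big)_{jj}=\frac d{dt}\log\|e^{tX}e_j\|
\]
is strictly increasing. It is a continuous function of $U(t)$, which contradicts recurrence.

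So there are integers $a,b$ with $ad+bn=1$. Let $Y=x^aS^b$, and let $\pi$ be its permutation. Then $\pi^n(j)=j+n$ and $\pi^d=w$, so $\pi$ is transitive on $\Z$. The closed span $L_i$ of $\{Y^le_0:l\ge i\}$ is $Y$-invariant. For each $j$ we have $L_M\subset F_j\subset L_{-M}$ for some $M$, and $Y$ is nilpotent on the finite dimensional space $L_{-M}/L_M$.

The Pl\"ucker coordinates of $e^{tY}F_j/L_M$ are thus polynomials in $t$. Hence $e^{tY}F_j$ converges as $t\to\infty$. The limit is fixed by every $e^{sY}$, so it is $Y$-invariant. For the flow with $X=Y$, \eqref{flag} now shows that the entries of $k(t)^{-1}Yk(t)$ above the diagonal tend to $0$. By recurrence, $Y$ is lower triangular. Thus $\pi(j)>j$ for all $j$, and transitivity gives $\pi(j)=j+1$. Hence $w(j)=j+d$.
\end{proof}

To treat several cycles at once, we build points of the orbit from Blaschke products. Let $C_1,\dots,C_r$ be distinct cycles that satisfy the conclusion of Lemma \ref{one}, with types $(n_i,d_i)$ and twists $\tau_i$. Let $\Sigma$ be one copy of $\D$, or the disjoint union of two. Choose distinct points $a_1,\dots,a_r\in\Sigma$, at least one in each disk. Put $B_i(\xi)=(\xi-a_i)/(1-\bar a_i\xi)$ on the disk containing $a_i$, and $B_i=1$ on the other disk. Let
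\[
\bz=c\prod_iB_i^{d_i},\qquad \bh=c'\prod_iB_i^{n_i},
\]
where $c,c'$ are unimodular and constant on each disk. We call these data a \emph{model} if
\begin{itemize}
\item[(i)] $(\bz^{n_i}\bh^{-d_i})(a_i)$ is a positive multiple of $\tau_i$ for each $i$, and
\item[(ii)] the map $(\bz,\bh)$ is injective on $\partial\Sigma$ outside a finite set.
\end{itemize}
A \emph{double point} is a pair $\xi_1\ne\xi_2$ in $\Sigma\setminus\{a_1,\dots,a_r\}$ with the same image under $(\bz,\bh)$.

\begin{proposition}\label{double}
If some model has a double point, then $\cO_x$ is not recurrent.
\end{proposition}

\begin{proof}
By \eqref{restrict} we may assume that $\bigcup C_i=\Z$. The Laurent polynomials in $\bz,\bh$ are weak-$*$ dense in $L^\infty(\partial\Sigma)$. Indeed, an $L^1$ density that annihilates them has zero push-forward to the $2$-torus, and so vanishes by (ii).

\emph{Step 1: a family of flags.} Fix increasing bijections $\nu_i:C_i\to\Z$, and let $m_i(j)=\min\{\nu_i(l):l\in C_i,\ l\ge j\}$. For $\beta\in\C$, define subspaces of $L^2(\partial\Sigma)$ by
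\[
\cH_j=\prod_iB_i^{m_i(j)}\cdot H^2(\Sigma),\qquad \cH_j(\beta)=\{f\in\cH_j:\ f(\xi_1)=\beta f(\xi_2)\},
\]
where $H^2(\Sigma)$ is the Hardy space. For $j\in C_i$ we have $\cH_{j+1}=B_i\cH_j$. The functional defining $\cH_j(\beta)$ is bounded and nonzero on every $\cH_j$. So $\cH_{j+1}(\beta)$ has codimension one in $\cH_j(\beta)$, and the orthogonal projections onto these spaces are continuous in $\beta$.

Since $(\xi_1,\xi_2)$ is a double point,
\[
\bh\,\cH_j(\beta)=\cH_{j+p}(\beta),\qquad \bz^{\pm1}\cH_j(\beta)\subset\cH_{j-M}(\beta)
\]
for some fixed $M$. The intersection of the $\cH_j(\beta)$ is zero. The closure of their union is invariant under $\bz^{\pm1}$ and $\bh^{\pm1}$, hence under $L^\infty(\partial\Sigma)$. It contains a function that is nonzero almost everywhere, so it is all of $L^2(\partial\Sigma)$. Thus any choice of unit vectors in the lines $\cH_j(\beta)\ominus\cH_{j+1}(\beta)$ is an orthonormal basis.

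\emph{Step 2: a point of $\cO_x$.} Take $\beta=1$. Near $a_i$ use a local coordinate $u_i$ with $\bh=u_i^{n_i}$. For $j\in C_i$, a unit vector $e_j\in\cH_j(1)\ominus\cH_{j+1}(1)$ has exact order $\nu_i(j)$ at $a_i$. Choose it with positive leading coefficient in $u_i$. Then $\bh e_j=e_{j+p}$. This basis identifies $L^2(\partial\Sigma)$ with $\ell^2(\Z)$, $\cH_j(1)$ with $F_j$, and $\bh$ with $S$. Multiplication by $\bz$ becomes a banded unitary operator $U$ commuting with $S$. So $U\in\cO_{x'}$ for some monomial $x'$.

Let $\ord f=j\in C_i$. Then $\bz f$ has exact order $\nu_i(j)+d_i=\nu_i(w(j))$ at $a_i$, so $\ord Uf\le w(j)$. Equality holds if we choose $f$ to vanish at $\xi_1,\xi_2$ and to high order at the other points $a_l$. In that case $(Uf)_{w(j)}/f_j$ is a positive multiple of the leading coefficient of $\bz$ in $u_i$. The $n_i$th power of that coefficient is $(\bz^{n_i}\bh^{-d_i})(a_i)$.

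By Lemma \ref{recog} and (i), $x'$ has the same permutation and twists as $x$. After a periodic change of the phases of the $e_j$, we have $U\in\cO_x$.

\emph{Step 3: a trajectory that does not return.} The Poisson kernels of $\xi_1$ and $\xi_2$ are different elements of $L^1(\partial\Sigma)$. So there is a Laurent polynomial $X$ such that the harmonic extension of $\Re X(\bz,\bh)|_{\partial\Sigma}$ is smaller at $\xi_1$ than at $\xi_2$. Let $X_+$ be a holomorphic function on $\Sigma$ whose real part is this extension. It is bounded, since the boundary values are smooth.

On $\partial\Sigma$ we have $e^{tX(\bz,\bh)}=\omega_te^{tX_+}$ with $|\omega_t|=1$. By \eqref{flag},
\[
k(t)F_j=\omega_t\cH_j(\beta_t),\qquad \beta_t=e^{t(X_+(\xi_1)-X_+(\xi_2))}\longrightarrow0\quad(t\to+\infty).
\]
The unit vectors $e_j(t)=\bar\omega_tk(t)e_j$ lie in $\cH_j(\beta_t)\ominus\cH_{j+1}(\beta_t)$. In this basis, the matrices of $\bz$ and $\bh$ are $U(t)$ and $S$.

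Suppose that $U(t_n)\to U$ with $t_n\to+\infty$. Along a subsequence, each $e_j(t_n)$ converges to a unit vector $e_j'\in\cH_j(0)\ominus\cH_{j+1}(0)$. The unitary operator $e_j\mapsto e_j'$ then commutes with $\bz$ and $\bh$, hence with $L^\infty(\partial\Sigma)$. It maps $\cH_0(1)$ onto $\cH_0(0)$. But $\cH_0(0)$ is invariant under $H^\infty(\Sigma)$ and $\cH_0(1)$ is not, a contradiction.
\end{proof}

\begin{lemma}\label{two}
Let $\cO_x$ be recurrent, and let $C_1,C_2$ be cycles with $d_1>0>d_2$. Then $d_1=1$ and $d_2=-1$.
\end{lemma}

\begin{proof}
Take $\Sigma=\D$, $a_1=\varepsilon$ and $a_2=-\varepsilon$, with $0<\varepsilon<1$. Condition (i) reads
\begin{equation}\label{cc}
c^{n_i}(c')^{-d_i}=\pm\tau_i,\qquad i=1,2,
\end{equation}
with signs independent of $\varepsilon$. It can be solved because $m=n_2d_1-n_1d_2\neq0$. Let
\[
\Gamma=\{(\lambda_1,\lambda_2)\in(\C^*)^2:\ \lambda_1^{n_1}\lambda_2^{n_2}=\lambda_1^{d_1}\lambda_2^{d_2}=1\}.
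\]
This is a group of order $m$. By Lemma \ref{one}, if one coordinate of $\lambda\in\Gamma$ is $1$, so is the other.

For $\lambda\in\Gamma$, let $R_i$ be the automorphism of $\D$ with $B_i\circ R_i=\lambda_iB_i$, a rotation about $a_i$. Two points $\xi_1,\xi_2\in\overline\D\setminus\{a_1,a_2\}$ have the same image under $(\bz,\bh)$ exactly when $\xi_2=R_1\xi_1=R_2\xi_1$ for some $\lambda\in\Gamma$. For $\lambda\neq(1,1)$, the maps $R_1,R_2$ are nontrivial rotations with different centers. They agree at no more than two points, so (ii) holds.

Suppose that some $\lambda\in\Gamma$ has $\lambda_1\ne\lambda_2$. As $\varepsilon\to0$, $R_2^{-1}R_1$ tends to multiplication by $\lambda_1/\lambda_2\neq1$. So for small $\varepsilon$ it is elliptic and has a fixed point $\xi_1\in\D$. Put $\xi_2=R_1\xi_1=R_2\xi_1$. Since $R_1$ and $R_2$ have no common fixed point in $\D$, we have $\xi_1\ne\xi_2$. Neither point is an $a_i$, because that would force $\xi_1=\xi_2$. This double point contradicts Proposition \ref{double}.

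Hence $\lambda_1=\lambda_2$ throughout $\Gamma$, and $\Gamma$ embeds in the group of $(n_1+n_2)$th roots of unity. Thus $n_2d_1+n_1|d_2|\le n_1+n_2$, which gives the claim.
\end{proof}

\begin{lemma}\label{three}
Let $w\in W\setminus\{1\}$ and let $\cO_x$ be recurrent. Then $w$ has exactly two cycles, one with $d=1$ and one with $d=-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{one}, a cycle with $d=0$ has type $(1,0)$ and is fixed pointwise. Since $w\ne1$ and the numbers $d$ add up to $0$, both signs occur. By Lemma \ref{two}, every nonzero $d$ equals $\pm1$. Fix cycles $C_1,C_2$ with $d_1=1=-d_2$, and suppose that there are others. Then there is either a cycle $C_3$ of type $(1,0)$, or a second pair $C_3,C_4$ with $d_3=1=-d_4$.

We build a model on two disks, writing $c_1,c_1'$ and $c_2,c_2'$ for the constants on them. The extra cycles go on the second disk. In the first case we take $a_3=0$, $c_2=\tau_3$ and $c_2'=1$. In the second case we use the model from the proof of Lemma \ref{two}, with parameter $\varepsilon'$.

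On the first disk we use that model for $C_1,C_2$, with parameter $\varepsilon$. Equations \eqref{cc} constrain $c_1$ only through $c_1^{n_1+n_2}$, so we can arrange $c_1\ne c_2$. Fix $\varepsilon$ so small that $\bz=c_1B_1/B_2$ omits the value $c_2$ on the first circle. This rational function has degree two, and the solutions of $\bz=c_2$ are symmetric with respect to the circle. So there is a simple solution in the first disk, different from $a_1,a_2$. Near it we can write $\bh=g(\bz)$, where $g$ is holomorphic near $c_2$ and $0<|g(c_2)|<1$.

To obtain a double point, it is enough to solve $\bh=g(\bz)$ on the second disk, away from the $a_i$. In the first case $\bz=c_2$ and $\bh=\xi$ there, so $\xi=g(c_2)$ is a solution. In the second case, as $\varepsilon'\to0$, we have $\bz\to c_2$ and $\bh\to c_2'\xi^{n_3+n_4}$ uniformly on compact subsets of $\overline\D\setminus\{0\}$. For small $\varepsilon'$, Hurwitz's theorem gives a solution near a root of $c_2'\xi^{n_3+n_4}=g(c_2)$.

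Condition (i) holds by construction. Condition (ii) holds on each circle separately. It holds on their union because, with $\varepsilon'$ small in the second case, the two circles have disjoint images under $\bz$. This contradicts Proposition \ref{double}.
\end{proof}

\begin{theorem}\label{class}
Let $p\ge2$, and let $x$ be as in \eqref{mono}, with $w\in W\setminus\{1\}$ and arbitrary phases. The following are equivalent.

\textup{(a)} $w$ is a Coxeter element.

\textup{(b)} $\cO_x$ has global Birkhoff coordinates.

\textup{(c)} Every trajectory of every flow \eqref{flow} on $\cO_x$ is quasi-periodic.

\textup{(d)} $\cO_x$ is recurrent.
\end{theorem}

\begin{proof}
Theorem \ref{cox} shows that (a) implies (b). If (b) holds, each $\phi_X$ is invariant under rotations of the coordinates. Its flow then preserves each torus and commutes with these rotations, so it is linear on each torus. This gives (c), and (c) implies (d).

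Assume (d). By Lemmas \ref{one} and \ref{three}, $\Z=C_1\sqcup C_2$, where $w$ sends each element of $C_1$ to the next element of $C_1$, and each element of $C_2$ to the preceding element of $C_2$.

The length of $w$ is the number of inversions $i<j$, $w(i)>w(j)$, counted modulo simultaneous translation by $p$. Here the inversions are exactly the pairs $i\in C_1$, $j\in C_2$ for which the intervals $[i,w(i))$ and $[w(j),j)$ meet. They meet in just one integer, since if both contained $l$ and $l+1$, then $l+1$ would lie in neither cycle. Each of the two families of intervals partitions $\Z$. So the inversions correspond bijectively to the integers, and $w$ has length $p$.

Finally, $w$ preserves no half-line $(-\infty,l]$. The reflection $s_j$ preserves this half-line unless $j\equiv l\pmod p$. Hence each simple reflection occurs in a reduced word for $w$. Since the length is $p$, each occurs exactly once, which is (a).
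\end{proof}

\begin{remark}
The assumption on the winding number cannot simply be dropped. For $p=2$, the orbit of $\operatorname{diag}(h,1)$ is the translate of $\cO_{s_0}$ by the shift $e_j\mapsto e_{j+1}$. It consists of the loops $\left(\begin{smallmatrix}h\rho&-h\alpha\\ \bar\alpha&\rho\end{smallmatrix}\right)$, with characteristic polynomial $z^2-\rho(1+h)z+h$. All the flows rotate $\alpha$, so this orbit is recurrent although its permutation is not in $W$. We have not classified the recurrent orbits of nonzero winding number.
\end{remark}

\end{document}
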